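# A short proof of the stability of the curvature-dimension condition for irreversible spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kristály and Zhao proved that the weak curvature-dimension condition CD(K,N) is stable under measured Gromov–Hausdorff convergence of irreversible spaces, both compact and pointed. We give a short, self-contained proof. It covers all $K\in\mathbb R$, all $N\in[1,\infty]$, all nonlinearities in $DC_N$, and singular endpoint measures. We write the energies in terms of the reciprocal density. Each side of the defining inequality then passes to the limit by one conditional Jensen inequality.

## 1. Introduction

### Previous results

Sturm [S1, S2] and Lott–Villani [LV1] introduced curvature-dimension conditions for symmetric distances and proved their stability. Sturm's conditions involve the Boltzmann or Rényi entropies and absolutely continuous endpoints.

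The condition studied here comes from [LV2]. It asks for a single transport plan that works for all $U\in DC_N$, between possibly singular measures. Lott and Villani described its stability proof as more complicated and deferred it. That proof appears in Villani's book [V, Theorems 29.24–29.25] and is still the one invoked in recent work such as [ANRV]. I know of no simpler earlier proof for the full condition.

The main stability theorem of Kristály and Zhao [KZ, Theorems 5.16–5.17] extends Villani's result to irreversible distances. Their proof follows his and uses:

- irreversible Wasserstein spaces and their Gromov–Hausdorff convergence;
- a stability theorem for dynamical plans, proved by mollifying in time inside $P(P([0,1]\times X))$;
- the approximation theorem for distorted energies [V, Theorem 29.20];
- reductions to continuous densities and to reference measures of full support;
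- a double limit in the compact case, followed by localization.

### What is new

The contribution is a proof that needs none of these five ingredients. We describe a measure $\mu$ by the largest function $w$ such that $w\mu\le\nu$. The singular part of $\mu$ is then just the set $\{w=0\}$ and needs no separate treatment. One explicit kernel sends arbitrary endpoint measures directly to the approximating spaces. The same kernel gives both the optimality of the limit plan and the endpoint energy bounds.

The compact and pointed theorems are proved together. The proof also shows that stability requires no common bound on the reversibilities.

Several ingredients have precedents. Transferring measures by a kernel and applying Jensen's inequality is Sturm's idea [S1, S2]; see also [AGS, Remark 2.4]. So is the use of a fixed marginal to obtain semicontinuity [S2]. Our kernel is a two-space version of the regularizing kernels of [LV1, V]. The transform $sU(1/s)$ is the classical conjugate of a Csiszár divergence. Step 3 below is a standard Young-measure argument, and Lemma 1 plays the role of [V, Proposition 29.12].

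### Tools

We write $\Rightarrow$ for convergence in law. Besides basic integration theory and Jensen's inequality, we use three textbook facts.

- **Prokhorov.** A tight sequence of laws on a Polish space has a weakly convergent subsequence.
- **Portmanteau.** If $Z_k\Rightarrow Z$ and $F$ is upper semicontinuous and bounded above, then $\limsup\mathbb EF(Z_k)\le\mathbb EF(Z)$.
- **Lusin.** Given a probability measure on a compact metric space, a Borel function with values in $[0,\infty)$ agrees with a continuous nonnegative function outside a set of arbitrarily small measure.

## 2. Definitions and statement

### Spaces

Let $d:X\times X\to[0,\infty)$ satisfy the triangle inequality and vanish exactly on the diagonal. Give $X$ the topology of the metric
$$d^s(x,y)=\max\{d(x,y),d(y,x)\}.$$
Then $d$ is continuous. We call $(X,d)$ a *space* if all forward balls $B(x,r)=\{y:d(x,y)\le r\}$ are compact. A *measured space* also carries a locally finite Borel measure $\nu$.

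The forward boundedly compact forward $\Theta$-metric spaces $(X,\star,d)$ of [KZ] are spaces in this sense. Indeed, they satisfy $d(y,x)\le\Theta(d(\star,x)+1)\,d(x,y)$ when $d(x,y)<1$, so their forward topology is that of $d^s$.

A *geodesic* is a continuous curve $\gamma:[0,1]\to X$ with
$$d(\gamma_s,\gamma_t)=(t-s)L\quad(s\le t),\qquad L=d(\gamma_0,\gamma_1).$$
The space is *geodesic* if there is a geodesic from every point to every other point. A random geodesic is *optimal* if the law $\pi$ of $(\gamma_0,\gamma_1)$ minimizes $\int d(x,y)^2\,d\pi$ among couplings of its marginals. Its law is then a dynamical optimal transference plan, and the laws $\mu_t$ of $\gamma_t$ form the associated displacement interpolation.

### The curvature-dimension condition

Fix $K\in\mathbb R$ and $N\in[1,\infty]$. The class $DC_N$ consists of the continuous convex functions $U:[0,\infty)\to\mathbb R$, of class $C^2$ on $(0,\infty)$, for which $U(0)=0$ and the following function is convex:
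$$u(\delta)=\begin{cases}\delta^NU(\delta^{-N}),\quad \delta>0,&N<\infty,\\ e^\delta U(e^{-\delta}),\quad \delta\in\mathbb R,&N=\infty.\end{cases}$$

For $0<t\le1$ and $1<N<\infty$, put $\alpha=\ell\sqrt{|K|/(N-1)}$ and
$$\beta_t(\ell)=\begin{cases}
1,&\alpha=0,\\
\big(\frac{\sinh t\alpha}{t\sinh\alpha}\big)^{N-1},&K<0,\ \alpha>0,\\
\big(\frac{\sin t\alpha}{t\sin\alpha}\big)^{N-1},&K>0,\ 0<\alpha<\pi,\\
\infty,&K>0,\ \alpha\ge\pi.\end{cases}$$
The remaining cases are the limits in $N$. For $N=\infty$ we have $\beta_t(\ell)=e^{K(1-t^2)\ell^2/6}$. For $N=1$ the value is $\infty$ if $K\ell>0$, and $1$ otherwise. In all cases, for $0<t<1$, the function $\beta_t:[0,\infty)\to(0,\infty]$ is lower semicontinuous.

For a compactly supported probability measure with Lebesgue decomposition $\mu=\rho\nu+\mu^\perp$, set
$$U_\nu(\mu)=\int U(\rho)\,d\nu+U'(\infty)\mu^\perp(X).$$
Write $t_0=1-t$ and $t_1=t$. An optimal random geodesic with compactly supported endpoint laws is a *CD(K,N) plan* if, for all $U\in DC_N$ and $t\in[0,1]$,
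$$U_\nu(\mu_t)\le\sum_{i=0,1}t_i\left[\iint\beta_{t_i}\,U\Big(\frac{\rho_i(x_i)}{\beta_{t_i}}\Big)\,\pi(dx_{1-i}|x_i)\,\nu(dx_i)+U'(\infty)\mu_i^\perp(X)\right].\tag{1}$$
Both coefficients $\beta_{t_i}$ are evaluated at $d(x_0,x_1)$. We read $\infty\cdot U(r/\infty)$ as $U'(0)r$, use $\infty\cdot0=0$, and omit terms with $t_i=0$.

If $N=1$, or if $K>0$, $N<\infty$ and $\operatorname{diam}X=\pi\sqrt{(N-1)/K}$, then [KZ] defines each bracket as the limit, as $N'\downarrow N$, of the bracket formed with the coefficients $\beta^{(K,N')}$. We call this the *threshold convention*. Lemma 1 shows that it does not change the notion of a CD(K,N) plan.

A *weak CD(K,N) space* is a geodesic measured space in which any two probability measures with compact support in $\operatorname{supp}\nu$ are joined by a CD(K,N) plan.

### The theorem

**Theorem.** *Let $(X_k,d_k,\nu_k)$ be weak CD(K,N) spaces and let $(X,d,\nu)$ be a measured space. Suppose that $R_k\to\infty$, $\varepsilon_k\to0$, and that $f_k:B_k=B(o_k,R_k)\subset X_k\to X$ are Borel maps with $f_k(o_k)\to o\in X$ and*
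$$|d(f_kx,f_ky)-d_k(x,y)|\le\varepsilon_k\qquad(x,y\in B_k),\tag{2}$$
$$\int\varphi\circ f_k\,d\nu_k\to\int\varphi\,d\nu\qquad(\varphi\in C_c(X)),\tag{3}$$
*where $\varphi\circ f_k$ is taken to be zero outside $B_k$.*

**(a)** *Any two probability measures with compact support in $\operatorname{supp}\nu$ are joined by a CD(K,N) plan.*

**(b)** *Suppose also that $X$ is compact or connected, and that every $x\in X$ admits points $x_k\in B_k$ with $d(f_kx_k,x)\to0$. Then $X$ is geodesic, and hence is a weak CD(K,N) space.*

This contains both stability theorems of [KZ]. Pointed measured forward $\Theta$-Gromov–Hausdorff convergence provides, by definition, maps with $f_k(o_k)=o$ that satisfy (2), (3) and the approximation property in (b). Connectedness follows from the standing assumption of [KZ, §2.2] that any two points are joined by a rectifiable path.

For measured $\theta$-Gromov–Hausdorff convergence of compact spaces, choose any $o_k$, take $R_k\ge\operatorname{diam}X_k$, and pass to a subsequence along which $f_k(o_k)$ converges.

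## 3. The reciprocal density

Let $\mu=\rho\nu+\mu^\perp$ be a compactly supported probability measure. Choose $\rho$ finite everywhere and zero on a $\nu$-null set carrying $\mu^\perp$. The *reciprocal density* of $\mu$ is
$$w=1/\rho\ \text{ on }\{\rho>0\},\qquad w=0\ \text{ elsewhere}.$$
The measure $\nu-w\mu=\nu|_{\{\rho=0\}}$ is nonnegative and singular to $\mu$. Hence, for Borel $h\ge0$,
$$w\mu\le\nu,\qquad\text{and}\qquad h\mu\le\nu\ \text{ implies }\ h\le w\quad\mu\text{-a.e.}\tag{4}$$
In particular $\int w\,d\mu\le\nu(\operatorname{supp}\mu)<\infty$.

For $U\in DC_N$ put
$$V(s)=sU(1/s),\qquad V(0)=U'(\infty),\qquad V(\infty)=U'(0).$$
This function is continuous and nonincreasing from $[0,\infty]$ to $[-\infty,\infty]$, and convex on $[0,\infty)$. Since $V(s)/s\to U(0)=0$ as $s\to\infty$,
$$V(s)+\varepsilon s\ \text{ is bounded below on }[0,\infty)\text{ for every }\varepsilon>0.\tag{5}$$
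Splitting $\mu$ into its two parts gives $U_\nu(\mu)=\int V(w)\,d\mu$. By (5), the negative part of $V(w)$ is integrable.

Let $w_t$ be the reciprocal density of $\mu_t$. The same splitting turns (1) into
$$\boxed{\ \mathbb E\,V\big(w_t(\gamma_t)\big)\le\sum_{i=0,1}t_i\,\mathbb E\,V\big(\beta_{t_i}(L)\,w_i(\gamma_i)\big).\ }\tag{6}$$

Call $U$, or $V$, *tame* if $u$ is affine near the left end of its domain. For $N<\infty$ we have $V(s)=u(s^{1/N})$, so a tame $V$ is bounded above. For $N=\infty$ we have $V(s)=u(\log s)$, so a tame $V$ is affine in $\log s$ near $0$.

For tame $V$ all expectations in (6) are defined. If $N<\infty$ the integrands are bounded above. If $N=\infty$ the coefficients are bounded, so the negative parts are integrable by (5).

**Lemma 1.** *An optimal random geodesic with compactly supported endpoint laws is a CD(K,N) plan, with or without the threshold convention, if and only if (6) holds for all tame $V$ and all $0<t<1$.*

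*Proof.* **The convention is immaterial for tame $V$ and $0<t<1$.** In the threshold cases, $\beta_t^{(K,N')}\to\beta_t$ pointwise as $N'\downarrow N$, and $\beta_t^{(K,N')}\le\beta_t$. For $K\le0$ this inequality just says $\beta_t^{(K,N')}\le1$. For $K>0$ it follows from Euler's product, which gives
$$\log\frac{\sin t\alpha}{t\sin\alpha}=\sum_{j\ge1}a_j(1-t^{2j})\alpha^{2j},\qquad a_j>0.$$
Since $V$ is nonincreasing and bounded above, Fatou's lemma shows that the expectations with $\beta^{(K,N')}$ converge to those with $\beta$. This also proves "only if".

**General $U$.** Choose continuous cutoffs $0\le\chi_n\uparrow1$ on the domain of $u$, vanishing near its left end and equal to $1$ on $[1,\infty)$. Define $u_n$ by
$$u_n''=\chi_nu'',\qquad u_n=u\ \text{ on }[1,\infty).$$
Each $u_n$ is $C^2$, convex and nonincreasing, and $u_n\uparrow u$ by Taylor's formula. The corresponding $V_n$ is convex because $s^{1/N}$ and $\log s$ are concave. So $U_n(r)=rV_n(1/r)$ is convex. It equals $U$ near $0$, and is therefore a tame member of $DC_N$.

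In the inequality for $V_n$, bound $V_n$ by $V$ on the right and use monotone convergence on the left. This gives the inequality for $V$ under either convention. The right side is well defined: its negative parts are integrable automatically when the coefficients are bounded, and otherwise by (6) for $V_1$.

**The times $t=0,1$.** The coefficients $\beta_1$ and $\beta_1^{(K,N')}$ equal $1$ wherever $\beta_{1/2}<\infty$, so only $N<\infty$ needs an argument. Apply (6) at $t=1/2$ to a tame $V$ with $V(\infty)=-\infty$, such as a truncation of $-\log s$. The left side is finite, so $w_i(\gamma_i)=0$ almost surely on $\{\beta_{1/2}(L)=\infty\}$. Hence (6) is an identity at $t=0,1$. ∎

## 4. Limits of geodesics

From now on we work under the hypotheses of the Theorem.

**Lemma 2.** *Let $C\subset X$ be compact. Let $\gamma^k$ be random geodesics in $X_k$, of lengths $L_k$, with endpoints in $f_k^{-1}(C)$. There are $D<\infty$, a compact set $Y\subset X$ and a random geodesic $\gamma$ in $X$ such that, along a subsequence, $L_k\le D$, the curves $\gamma^k$ lie in $f_k^{-1}(Y)$, and*
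$$(f_k\gamma^k_0,\ f_k\gamma^k_t,\ f_k\gamma^k_1,\ L_k)\Rightarrow(\gamma_0,\gamma_t,\gamma_1,L)\qquad\text{for every }t\in[0,1].\tag{7}$$

*Proof.* Enlarge $C$ to contain $o$ and all $f_k(o_k)$, and put $D=1+\max_{C\times C}d$. For large $k$, (2) gives $L_k\le D$ and
$$d_k(o_k,\gamma_t^k)\le d_k(o_k,\gamma^k_0)+L_k\le2D\le R_k.$$
So $f_k\gamma^k_t$ is defined and lies in $Y=B(o,3D)$.

Since $Y$ is compact and $d$ vanishes only on the diagonal,
$$m(r):=\max\{d^s(x,y):x,y\in Y,\ d(x,y)\le r\}\to0\qquad(r\downarrow0).$$

Let $Q=\mathbb Q\cap[0,1]$. The product $Y^Q$ is compact and metrizable, so along a subsequence $(f_k\gamma^k_t)_{t\in Q}$ converges in law to some $(\gamma_t)_{t\in Q}$. By (2), almost surely
$$d(\gamma_s,\gamma_t)=(t-s)\,d(\gamma_0,\gamma_1)\qquad(s\le t\text{ in }Q).$$
Thus $d^s(\gamma_s,\gamma_t)\le m(D|t-s|)$, and $\gamma$ extends uniquely to a geodesic on $[0,1]$. The extension is measurable because each evaluation is a limit of evaluations at rational times.

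Since $|L_k-d(f_k\gamma_0^k,f_k\gamma_1^k)|\le\varepsilon_k$, (7) holds for rational $t$. It extends to every $t$ by the uniform estimate $d^s(f_k\gamma^k_s,f_k\gamma^k_t)\le m(D|t-s|+\varepsilon_k)$. ∎

## 5. Proof of (a)

Let $\mu_0,\mu_1$ be probability measures supported in a compact set $S\subset\operatorname{supp}\nu$.

### Step 1. A kernel from $X$ to $X_k$

Given $\eta\in(0,1]$, choose finitely many nonnegative $\varphi_j\in C_c(X)$, with supports of $d^s$-diameter at most $\eta$, such that $\sum_j\varphi_j\le1$ with equality on $S$. Discard those that vanish on $S$. Then $\int\varphi_j\,d\nu>0$, so by (3) we may define, for large $k$,
$$\kappa_k(x,y)=\sum_j\frac{\varphi_j(x)\,\varphi_j(f_ky)}{\int\varphi_j\circ f_k\,d\nu_k}\qquad(x\in X,\ y\in X_k).$$
Take $\eta=1/n$, choose $k=k(n)$ large enough, and relabel this subsequence. We obtain $\eta_k\to0$ and $c_k=1+\eta_k\le2$ such that
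$$\int\kappa_k(x,y)\,d\nu_k(y)=1\quad(x\in S),\qquad\int\kappa_k(x,y)\,d\nu(x)\le c_k\quad(y\in X_k),\tag{8}$$
$$\kappa_k(x,y)>0\ \text{ implies }\ y\in B_k\ \text{ and }\ d^s(x,f_ky)\le\eta_k.\tag{9}$$

For $i=0,1$ define probability measures
$$\mu_i^k=\rho_i^k\nu_k,\qquad\rho_i^k(y)=\int\kappa_k(x,y)\,d\mu_i(x).$$
They are supported in the compact set $B_k\cap\operatorname{supp}\nu_k$, so they are joined by a CD(K,N) plan $\gamma^k$. Let $w_t^k$ be the reciprocal density of the law of $\gamma^k_t$ with respect to $\nu_k$.

By (9), Lemma 2 applies with $C=\{x:d^s(x,S)\le1\}$. Pass to its subsequence and let $\gamma$ be the limit. By (8) and (9), $\gamma_i$ has law $\mu_i$. Note that $\gamma$ has been chosen independently of $U$ and $t$.

### Step 2. The limit is optimal

Let $\sigma$ be any coupling of $\mu_0$ and $\mu_1$. Draw $(x_0,x_1)$ from $\sigma$, and then draw $y_i$ from $\kappa_k(x_i,\cdot)\nu_k$ for $i=0,1$. This couples $\mu_0^k$ and $\mu_1^k$. By (2) and (9),
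$$d_k(y_0,y_1)\le d(x_0,x_1)+2\eta_k+\varepsilon_k.$$
Since $\gamma^k$ is optimal, $\mathbb EL^2=\lim\mathbb EL_k^2\le\int d(x_0,x_1)^2\,d\sigma$. So $\gamma$ is optimal.

By Lemma 1, it remains to pass to the limit in (6) for a fixed tame $V$ and a fixed $t\in(0,1)$.

### Step 3. The left side

We claim that
$$\mathbb EV\big(w_t(\gamma_t)\big)\le\liminf_k\mathbb EV\big(w^k_t(\gamma^k_t)\big).\tag{10}$$

Put $z_k=f_k\gamma^k_t\in Y$ and $W_k=w^k_t(\gamma^k_t)$. For $0\le\varphi\in C_c(X)$, (4) and (3) give
$$\mathbb E[\varphi(z_k)W_k]\le\int\varphi\circ f_k\,d\nu_k\to\int\varphi\,d\nu.$$
Taking $\varphi=1$ on $Y$ shows that $A:=\sup_k\mathbb EW_k<\infty$. So the pairs $(z_k,W_k)$ are tight in $Y\times[0,\infty)$. Along some subsequence realizing the lower limit in (10), we have $(z_k,W_k)\Rightarrow(z,W)$, where $z$ has law $\mu_t$.

By portmanteau, $\mathbb E[\varphi(z)W]\le\int\varphi\,d\nu$ for all such $\varphi$. Writing $h(z)=\mathbb E[W\mid z]$, this says that $h\mu_t\le\nu$. By (4),
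$$\mathbb E[W\mid z]\le w_t(z).$$
Since $V$ is nonincreasing and convex, Jensen's inequality gives $\mathbb EV(w_t(z))\le\mathbb EV(W)$. Finally, by (5) and portmanteau,
$$\mathbb EV(W)\le\mathbb E[V(W)+\varepsilon W]\le\liminf_k\mathbb EV(W_k)+\varepsilon A.$$
Letting $\varepsilon\downarrow0$ proves (10).

### Step 4. The right side

Fix $i\in\{0,1\}$ and write $\beta=\beta_{t_i}$, $\mu=\mu_i$ and $w=w_i$. We claim that
$$\limsup_k\mathbb EV\big(\beta(L_k)\,w_i^k(\gamma_i^k)\big)\le\mathbb EV\big(\beta(L)\,w(\gamma_i)\big).\tag{11}$$
We may assume that the right side is less than $+\infty$.

Run the kernel backwards: given $\gamma^k$, draw $\xi_k\in S$ from the probability measure
$$\frac{\kappa_k(x,\gamma_i^k)}{\rho_i^k(\gamma_i^k)}\,\mu(dx).$$
The pair $(\xi_k,\gamma^k_i)$ has law $\kappa_k\cdot(\mu\otimes\nu_k)$. By (8), **$\xi_k$ has law exactly $\mu$ for every $k$.** Also $w_i^k(\gamma_i^k)=1/\rho_i^k(\gamma_i^k)>0$ almost surely. So $w\mu\le\nu$ and (8) give
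$$\mathbb E[w(\xi_k)\mid\gamma^k]\le c_k\,w_i^k(\gamma_i^k).$$
Since $L_k$ is determined by $\gamma^k$, Jensen's inequality gives
$$V\big(\beta(L_k)\,w_i^k(\gamma_i^k)\big)\le\mathbb E[H_k\mid\gamma^k],\qquad H_k:=V\big(\beta(L_k)\,w(\xi_k)/c_k\big).$$
This also holds where $\beta(L_k)=\infty$, because the left side is then $V(\infty)=\inf V$. It therefore suffices to bound $\limsup\mathbb EH_k$.

By (7) and (9), $(\xi_k,L_k)\Rightarrow(\gamma_i,L)$. It follows that
$$(w(\xi_k),L_k)\Rightarrow(w(\gamma_i),L).\tag{12}$$
Indeed, this is clear when $w$ is continuous. In general, Lusin's theorem gives a continuous function on $S$ that differs from $w$ on a set of arbitrarily small $\mu$-measure. All the $\xi_k$ and $\gamma_i$ have law $\mu$, so the probability of a discrepancy is small uniformly in $k$.

The map $(c,\ell,s)\mapsto\beta(\ell)s/c=\sup_n\min\{\beta(\ell),n\}\,s/c$ is lower semicontinuous on $[1,2]\times[0,D]\times[0,\infty)$. Its composition with $V$ is therefore upper semicontinuous. Moreover,
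$$H_k\le V(b\,w(\xi_k)),\qquad b:=\tfrac12\min_{[0,D]}\beta>0.$$
For $M>0$, write $H_k=\min\{H_k,M\}+(H_k-M)^+$. By (12) and portmanteau,
$$\limsup_k\mathbb EH_k\le\mathbb EV\big(\beta(L)\,w(\gamma_i)\big)+\int\big(V(bw)-M\big)^+d\mu.$$

The last term tends to $0$ as $M\to\infty$, provided that $V(bw)^+\in L^1(\mu)$. If $N<\infty$, this holds because $V$ is bounded above. If $N=\infty$, then $\beta$ is bounded on $[0,D]$, while $V$ is affine in $\log s$ near $0$ and bounded above away from $0$. Hence
$$V(bs)^+\le V(\beta(\ell)s)^++\text{const}\qquad(s\ge0,\ 0\le\ell\le D).$$
Integrability then follows from our assumption on the right side of (11). This proves (11).

Combining (6) for $\gamma^k$ with (10) and (11) gives (6) for $\gamma$. By Lemma 1, $\gamma$ is a CD(K,N) plan. ∎

## 6. Proof of (b)

Let $G=\{x\in X:d^s(x,f_k(B_k))\to0\}$. This set is closed and contains $o$. Lemma 2, applied to deterministic geodesics, gives a geodesic from any point of $G$ to any other. So it suffices to show that $G=X$.

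Given $x\in X$, choose $x_k\in B_k$ with $d(f_kx_k,x)\to0$. Every cluster point $z$ of $f_kx_k$ satisfies $d(z,x)=0$, so $z=x$. Thus $x\in G$ whenever $f_kx_k$ stays in a compact set. This settles the compact case.

In the connected case we show that $G$ is open. Let $y\in G$ and choose $y_k\in B_k$ with $f_ky_k\to y$. By compactness there is $\delta>0$ such that
$$d(y,z)=1\ \text{ implies }\ d(z,y)\ge\delta.$$
Suppose that $d(x,y)<\delta$, and take $x_k$ as above. By (2), $\limsup d_k(x_k,y_k)<\delta$.

Assume that $d_k(y_k,x_k)>1$ for infinitely many $k$. For these $k$, a geodesic from $x_k$ to $y_k$ contains a point $z_k$ with
$$d_k(y_k,z_k)=1,\qquad d_k(z_k,y_k)\le d_k(x_k,y_k).$$
The distances $d_k(o_k,z_k)$ are bounded, so $f_kz_k$ is eventually defined and has a cluster point $z$. Then $d(y,z)=1$ and $d(z,y)<\delta$, a contradiction.

Hence $d_k(y_k,x_k)\le1$ for large $k$. So $f_kx_k$ stays in a compact set, and $x\in G$. ∎

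## 7. Two remarks

**The reduction to continuous densities is a by-product.** The proof of (a) uses the curvature hypothesis only for the measures $\mu_i^k$. If $X_k=X$ and $f_k$ is the inclusion, these have continuous densities. So it is enough to check CD(K,N) on continuous densities. This is [KZ, Proposition 5.8(iii)], which is an input to the earlier proof.

**Connectedness cannot simply be dropped from (b).** On $X'=[0,\infty)$ let $d(r,s)=s-r$ for $r\le s$, and $d(r,s)=e^{-s}-e^{-r}$ for $r>s$. With $\nu=\delta_0$ this is a weak CD(0,N) space. Form $X$ by adding a point $p$ with $d(p,s)=1+s$ and $d(s,p)=e^{-s}$. The inclusions of the balls $[0,k]\subset X'$ into $X$ satisfy all the other hypotheses of the Theorem. But $p$ is isolated, so $X$ is not geodesic.
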